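# Local Density with One Bit per Round

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local density $\rho^*(v)$ of Danisch, Chan and Sozio refines the maximum subgraph density to one value per vertex. Christiansen, van der Hoog and Rotenberg approximate all these values within a factor $1+\varepsilon$ on unit-weight graphs. Their deterministic CONGEST algorithm takes $\operatorname{poly}(\varepsilon^{-1},\log n)\cdot 2^{O(\sqrt{\log n})}$ rounds.

We show that the problem can be solved in optimal time with the smallest possible messages. For $\varepsilon^{-1}\le \operatorname{poly}(n)$, we give a deterministic $O(\varepsilon^{-1}\log n)$-round algorithm in which every vertex broadcasts **a single bit** per round. It uses no identifiers and allows real edge weights between $1$ and $2^{\operatorname{poly}(n)}$. For $n^{-1+\Omega(1)}\le\varepsilon\le 1/9$, neither unbounded messages nor randomness can improve this running time by more than a constant factor.

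In the same number of rounds, with messages of $O(\log\log n)$ bits, we compute a fractional orientation in which every out-degree is a $(1+\varepsilon)$-approximation of the local density.

## 1 Introduction

The maximum subgraph density describes only the densest part of a network, and a distant vertex may need diameter-many rounds to learn it. The local density describes every part of the network, and each vertex can approximate its own value from a small neighbourhood.

Christiansen, van der Hoog and Rotenberg [8] gave the first distributed $(1+\varepsilon)$-approximations of this measure. Their LOCAL algorithm collects entire neighbourhoods. Their main theorem is a much slower CONGEST algorithm, based on blocking flows. This leaves open how much time is lost by restricting the size of messages. We show that only a constant factor is lost, even if a vertex must send the same single bit to all its neighbours.

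### 1.1 Bandwidth and results

Our results come in four parts, each with its own section.

**A: Results for approximate cuts.** Comparing local densities to a threshold is a cut problem. We give a primal-dual method for it that has error $O(1/T)$ after $T$ steps and broadcasts nine bits per step. Its guarantee holds for all vertex subsets at once.

**B: Results for one threshold.** The guarantee in A is an average over vertices. We turn it into a guarantee for every vertex by a majority vote over $O(\log(n/\varepsilon))$ runs. In each run, a vertex plays only with vertices that have collected the same number of votes.

**C: Results for local density.** A bisection over all thresholds gives our main theorem.

**D: Results for orientations.** We convert the estimates into an orientation, which is the output required by the main theorem of [8].

| Output | Weights | Message size | Rounds | Source |
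|---|---|---|---|---|
| values | unit | unbounded | $O(\varepsilon^{-2}\log^2 n)$ | [8] |
| orientation | unit | $O(\log n)$ | $\tilde O(\varepsilon^{-11}\log^{12} n)$, randomised | [8] |
| orientation | unit | $O(\log n)$ | $\tilde O(\varepsilon^{-15}\log^{16} n\cdot 2^{O(\sqrt{\log n})})$ | [8] |
| **values** | **real** | **1, broadcast** | $O(\varepsilon^{-1}\log n)$ | **Theorem 5** |
| **orientation** | **real** | $O(\log\log n)$ | $O(\varepsilon^{-1}\log n)$ | **Theorem 7** |
| values | unit | unbounded | $\Omega(\varepsilon^{-1}\log(\varepsilon n))$ | Proposition 6 |

*Table 1. Bounds for $\varepsilon^{-1}\le\operatorname{poly}(n)$ and weights in $[1,2^{\operatorname{poly}(n)}]$.*

*Commentary on the bounds.* Theorem 5 is optimal in both rounds and bandwidth. Theorem 7 is optimal in rounds, but we do not know whether its messages can be reduced to one bit at no cost. The orientation of [8] is also approximately fair on every edge; we claim only the guarantee on out-degrees.

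## 2 Preliminaries and related work

Let $G=(V,E)$ be a simple graph on $n$ vertices with real weights $w_{uv}\in[1,W]$, where $W\ge4$. Isolated vertices output $0$ and are ignored. We write $E(S)$ for the edges inside $S$, and $w(\cdot)$ for total weight. Thus $w(u,S)$ is the weight of the edges from $u$ to $S$, and $\deg(u)=w(u,V)$. We write $\log$ for $\log_2$ and $a_+=\max(a,0)$. For a sequence $(a^t)$ we put $\Delta a^t=a^t-a^{t-1}$.

**Models.** Computation proceeds in synchronous rounds. A vertex knows $n$, $\varepsilon$, $W$ and the weights of its edges, and it can tell its edges apart. Local computation is unrestricted and may use real numbers. Messages are unbounded in LOCAL and have $O(\log n)$ bits in CONGEST. In the *one-bit broadcast model*, each vertex sends one bit per round, the same to all neighbours.

### 2.1 Local density

A *fractional orientation* splits each weight as $w_{uv}=g(u\to v)+g(v\to u)$, with both parts non-negative. The out-degree of $u$ is $g(u)=\sum_v g(u\to v)$. The orientation is *locally fair* if $g(u\to v)>0$ implies $g(u)\le g(v)$. The reader may take the following as the definition of $\rho^*$.

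**Theorem 1** ([8, Section 4], building on [9]). *Every weighted graph has a locally fair orientation. In each such orientation, every vertex $u$ has out-degree $\rho^*(u)$. The maximum subgraph density equals $\max_u\rho^*(u)$.*

We fix a locally fair orientation $g^*$, which is used only in the analysis. Every set $S$ satisfies $w(E(S))\le\sum_{u\in S}\rho^*(u)$. If $L$ has the form $\{u:\rho^*(u)\le\text{const}\}$, then every edge between $L$ and $V\setminus L$ points entirely out of $L$. Hence
$$w(E(S))+w(S,V\setminus L)\le\sum_{u\in S}\rho^*(u)\qquad\text{for all }S\subseteq L.\tag{1}$$

Every edge $uv$ satisfies $\rho^*(u)\ge w_{uv}/2$. Indeed, either $g^*(u\to v)\ge w_{uv}/2$, or else $\rho^*(u)\ge\rho^*(v)\ge w_{uv}/2$. Therefore
$$\rho^*(u)\le\deg(u)\le 2n\rho^*(u).\tag{2}$$

### 2.2 Related work

Chan, Sozio and Sun [7] approximate coreness, and hence local density, within a constant factor in $O(\log n)$ rounds. For the global problem with a given target density, Su and Vu [19] find a dense subgraph in $O(\varepsilon^{-1}\log n)$ LOCAL rounds and in $O(\varepsilon^{-3}\log^3 n)$ randomised CONGEST rounds. They also prove an $\Omega(\varepsilon^{-1})$ lower bound. Nguyen and Ene [16] approximate the maximum density in $O(\varepsilon^{-1}\log n)$ centralised iterations.

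We build on several known ideas.

- Section 4 uses an optimistic primal-dual iteration in the style of [6, 17].
- Adaptive quantisers go back at least to [4], and error feedback appears in [18]. They are known to preserve convergence rates in other settings [14, 15]. Here we need an absolute constant number of bits, together with an error bound for every vertex subset.
- The scores in Section 5 follow the branching program of martingale boosting [13]. Fair cuts [12] also strengthen approximate cuts by repetition, through a different method.
- Section 6 uses peeling [2, 3, 7] and the bisection of level sets from parametric cut algorithms [5].
- Section 7 uses restarts under a Hoffman-type error bound [1, 11].

## 3 Results and organisation

### 3.A Results for approximate cuts

**Definition 2.** A *cut instance* consists of a set $U\subseteq V$, a common number $\lambda>0$, and, for each $u\in U$, a private number $b_u\ge0$ and a private interval $[l_u,h_u]\subseteq[0,1]$. Each vertex knows which of its neighbours lie in $U$. Put $d_u=\lambda+w(u,U)$, and for $S\subseteq U$ put
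$$F_S(y)=\sum_{u\in S}(\lambda-b_u)y_u-\sum_{uv\in E(S)}w_{uv}\min(y_u,y_v).$$

In Section 4 we prove:

**Theorem 3.** *For every integer $T\ge1$, in $9T$ one-bit broadcast rounds each $u\in U$ can compute a value $\bar y_u\in[l_u,h_u]$ such that, for every $S\subseteq U$,*
$$F_S(\bar y)-F_S(l)\le\sum_{u\in S}w(u,U\setminus S)(\bar y_u-l_u)+\frac{200}{T}\sum_{u\in S}d_u,\tag{3}$$
$$F_S(\bar y)-F_S(h)\le\frac{200}{T}\bigl(\lambda|S|+w(E(S))\bigr).\tag{4}$$

### 3.B Results for one threshold

In Section 5 we prove:

**Theorem 4.** *Let $\lambda>0$ and $0<\alpha\le1/2$. Put*
$$L=\{u:\rho^*(u)\le(1-\alpha)\lambda\},\qquad H=\{u:\rho^*(u)\ge(1+\alpha)\lambda\}.$$
*Let $V=V_0\cup A\cup V_1$ be a partition with $L\cap V_1=H\cap V_0=\emptyset$ and $\rho^*\le256\lambda$ on $A$. Suppose that each vertex knows its own part and those of its neighbours. Then there is an algorithm with $O(\alpha^{-1}\log(n/\alpha))$ one-bit broadcast rounds in which all of $A\cap L$ answers "low" and all of $A\cap H$ answers "high". Only vertices of $A$ transmit.*

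### 3.C Results for local density

Section 6 proves our main theorem.

**Theorem 5.** *Let $0<\varepsilon\le1$. There is a deterministic algorithm in the one-bit broadcast model that runs in*
$$O\bigl(\varepsilon^{-1}\log(n/\varepsilon)+\log\log W\bigr)$$
*rounds, after which every vertex $u$ and its neighbours know a value $\hat\rho_u\in[(1+\varepsilon)^{-1}\rho^*(u),(1+\varepsilon)\rho^*(u)]$.*

For completeness, we also record the standard girth argument that shows optimality.

**Proposition 6.** *Let $\varepsilon\le1/9$, and let $\varepsilon n$ exceed a sufficiently large constant. Consider a LOCAL algorithm in which each vertex outputs a $(1+\varepsilon)$-approximation of its local density with probability at least $2/3$. It needs $\Omega(\varepsilon^{-1}\log(\varepsilon n))$ rounds, even for unit weights.*

### 3.D Results for orientations

In Section 7 we prove:

**Theorem 7.** *There is a deterministic algorithm, with the round bound of Theorem 5 and messages of $O(\log\log(n/\varepsilon))$ bits, that computes a fractional orientation with $g(u)\in[(1+\varepsilon)^{-1}\rho^*(u),(1+\varepsilon)\rho^*(u)]$ for every $u$.*

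## 4 Results for approximate cuts

Throughout this section, neighbours are neighbours in $U$.

We may assume $b_u\le\lambda$. If $b_u>\lambda$, then $F_S$ is non-increasing in $y_u$, so replacing $l_u$ by $h_u$ only strengthens (3). After this replacement neither (3) nor (4) depends on $b_u$, and we set $b_u=\lambda$.

### 4.1 Algorithm overview

Each edge charges a fraction $x_{uv}$ of its weight to $u$ and the rest to $v$. A vertex raises its value $y_u$ when $b_u$ plus its charge exceeds $\lambda$. An edge shifts its charge towards the endpoint whose values have been smaller.

The values $y_u$ stay private. Vertex $u$ publishes an approximation $z_u$ of their running sum, by sending the second differences of $z_u$ at a scale $s_u$. The scale must be small whenever little is happening, since otherwise the rounding errors are too large. It must also never jump, since announcing a jump takes many bits. We obtain both properties by letting a vertex raise its scale as soon as its neighbours' scales warn it of coming activity.

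### 4.2 Formal algorithm definition

Let $\theta=1/100$ and $\sigma(a)=1/(1+e^{-a})$. Vertex $u$ uses the response function
$$P_u(a)=\begin{cases}l_u+(h_u-l_u)\dfrac{d_u}{d_u+\lambda}\,e^{a/d_u}&\text{if }a\le0,\\[2mm] h_u-(h_u-l_u)\dfrac{\lambda}{d_u+\lambda}\,e^{-a/\lambda}&\text{if }a\ge0.\end{cases}$$
Its asymmetry keeps $d_u$ out of (4). The function is continuously differentiable, with $P_u'(a)=\frac{h_u-l_u}{d_u+\lambda}\min(e^{a/d_u},e^{-a/\lambda})$. Since $d_u\ge\lambda$, we have
$$0\le P_u'\le 1/d_u,\qquad \lambda P_u'\le\min(P_u-l_u,\;h_u-P_u),\tag{5}$$
$$P_u'(a+a')\le e^{\theta}P_u'(a)\qquad\text{whenever }-\theta\lambda\le a'\le\theta d_u.\tag{6}$$

Initially $z_u^0=z_u^1=0$, $\;s_u^0=s_u^1=1$ and $\Gamma_u^0=0$. We use the notation
$$x_{uv}^t=\sigma(z_v^t-z_u^t),\qquad c_{uv}^t=x_{uv}^tx_{vu}^t,$$
$$y_u^t=P_u(\Gamma_u^t),\qquad \mu_u^t=P_u'(\Gamma_u^t),\qquad Y_u^t=\theta\sum_{i=1}^ty_u^i.$$
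For $t\ge1$, the *scale of an edge* and the *warning at a vertex* are
$$s_{uv}^t=\max\{|\Delta x_{uv}^t|,\,s_u^t,\,s_v^t\},\qquad q_u^t=\min\Bigl\{\lambda\mu_u^t,\ \sum_vw_{uv}\min\bigl(s_{uv}^t/d_u,\ \mu_u^tc_{uv}^t\bigr)\Bigr\}.$$

**Algorithm 1.** For $t=1,\dots,T$, vertex $u$ does the following.

1. Set $f_u^t=b_u-\lambda+\sum_vw_{uv}x_{uv}^t$ and $\Gamma_u^t=\Gamma_u^{t-1}+\theta f_u^t$.
2. If $t\ge2$, let $s_u^t$ be the least integer power of two that is at least $\max\{|\Delta y_u^t|,\ s_u^{t-1}/4,\ q_u^{t-1}/8\}$.
3. Choose an integer $k$ such that $z_u^{t+1}:=2z_u^t-z_u^{t-1}+k\theta s_u^t$ is within $\theta s_u^t$ of $Y_u^t+\theta y_u^t$.
4. Broadcast $k$ and $s_u^t/s_u^{t-1}$.

The output is $\bar y_u=\frac1T\sum_{t=1}^Ty_u^t$.

From a neighbour $v$, step $t$ needs $z_v$ up to time $t$ and $s_v$ up to time $t-1$. Both are determined by earlier messages.

### 4.3 Proving correctness

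We omit the subscript $u$ where possible. Since $q^t\le\lambda\mu^t\le1$, all scales are at most $1$. Also $|\Delta y^t|\le s^t$ and $s^{t-1}\le4s^t$.

Put $\xi^t=z^t-Y^t$. Then $\xi^0=0$ and $|\xi^1|\le\theta$. For $t\ge2$ we have $\xi^t=(z^t-Y^{t-1}-\theta y^{t-1})-\theta\Delta y^t$. Thus
$$|\xi^t|\le5\theta s^t,\qquad |\Delta z^t|=|\theta y^t+\Delta\xi^t|\le11\theta.\tag{7}$$
Moreover,
$$|z^{t+1}-2z^t+z^{t-1}|=|(z^{t+1}-Y^t-\theta y^t)-2\xi^t+\xi^{t-1}|\le31\theta s^t.\tag{8}$$

**Lemma 8.** *We have $s_u^{t+1}\le4s_u^t$ for all $u$ and $t$. Consequently, every message fits in nine bits.*

*Proof.* We first bound the movement of an edge. Let $X^t=z_v^t-z_u^t$, so that $c_{uv}^t=\sigma'(X^t)\le1/4$. By (7), $|\Delta X^t|\le22\theta$. Since $|(\ln\sigma')'|\le1$, we get $c_{uv}^{t+1}\le2c_{uv}^t$ and
$$|\Delta x_{uv}^{t+1}|\le e^{22\theta}c_{uv}^t|\Delta X^{t+1}|,\qquad |\Delta x_{uv}^t|\ge e^{-22\theta}c_{uv}^t|\Delta X^t|.$$
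By (8), $|\Delta X^{t+1}|\le|\Delta X^t|+62\theta s_{uv}^t$. As $22\theta e^{22\theta}\le1$ and $e^{44\theta}+16\theta e^{22\theta}\le2$, it follows that
$$|\Delta x_{uv}^{t+1}|\le\min\{c_{uv}^t,\ 2s_{uv}^t\}\qquad(t\ge1).\tag{9}$$

Next we bound the movement of a vertex. Since $-\lambda\le f^t\le d_u$, property (6) gives $\mu^{t}\le2\mu^{t-1}$ and
$$e^{-\theta}\theta\mu^t|f^t|\le|\Delta y^t|\le e^{\theta}\theta\mu^{t-1}|f^t|.$$
Let $J=\sum_vw_{uv}|\Delta x_{uv}^{t+1}|$. By (9), $J\le\sum_vw_{uv}x_{uv}^t\le|f^t|+\lambda$. Hence
$$|f^{t+1}|\le|f^t|+J\le2|f^t|+\min(\lambda,J).$$
By (5) and (9), $\mu^t\min(\lambda,J)\le2q^t$. Therefore
$$|\Delta y^{t+1}|\le2e^{2\theta}|\Delta y^t|+2e^{\theta}\theta q^t.\tag{10}$$

We now use induction on $t$, for all vertices at once. For $t\le2$ the claim holds because $s^t\ge1/4$.

Let $t\ge3$. The induction hypothesis and (9) give $s_{uv}^t\le4s_{uv}^{t-1}$. Each of $\mu$ and $c$ at most doubles in a step, so $q^t\le4q^{t-1}\le32s^t$. Then (10) gives $|\Delta y^{t+1}|\le4s^t$. So all three terms that define $s^{t+1}$ are at most $4s^t$, which is a power of two. This completes the induction.

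The ratio $s^t/s^{t-1}$ thus takes at most five values, and $|k|\le31$ by (8). They need three and six bits, respectively. ∎

Now fix $S\subseteq U$. With sums over $t=1,\dots,T$, define
$$Q=\sum_t\Bigl(\sum_{u\in S}d_u(\Delta y_u^t)^2+\sum_{uv\in E(S)}w_{uv}(\Delta x_{uv}^t)^2\Bigr),$$
$$N=\sum_t\sum_{u\in S}w(u,S)(s_u^t)^2,\qquad B=\sum_t\sum_{u\in S,\ v\in U\setminus S}w_{uv}\,\lambda\mu_u^t\,c_{uv}^t.$$
Here $Q$ measures movement inside $S$, $N$ measures rounding noise, and $B$ bounds the warnings that enter from outside.

**Lemma 9.** $N\le4w(E(S))+9Q+B$.

*Proof.* Split the sum in $q_u^t$ according to whether $v\in S$. This gives $q_u^t\le q'+q''$, where
$$q'=\frac1{d_u}\sum_{v\in S}w_{uv}s_{uv}^t,\qquad q''=\min\Bigl\{\lambda\mu_u^t,\ \mu_u^t\sum_{v\notin S}w_{uv}c_{uv}^t\Bigr\}.$$
By Cauchy–Schwarz, $d_u(q')^2\le\sum_{v\in S}w_{uv}(s_{uv}^t)^2$. Bounding $(q'')^2$ by the product of its two arguments and using $d_u\mu_u^t\le1$ gives $d_u(q'')^2\le\lambda\mu_u^t\sum_{v\notin S}w_{uv}c_{uv}^t$. Hence
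$$\sum_t\sum_{u\in S}d_u(q_u^t)^2\le4Q+4N+2B.$$

For $t\ge2$, step 2 gives $(s^t)^2\le4(\Delta y^t)^2+\frac14(s^{t-1})^2+\frac1{16}(q^{t-1})^2$. Multiply by $w(u,S)\le d_u$ and sum. The terms with $t=1$ contribute $2w(E(S))$, so
$$N\le2w(E(S))+4Q+\tfrac14N+\tfrac1{16}(4Q+4N+2B).$$
Rearranging proves the lemma. ∎

*Proof of Theorem 3.* Let $y^\circ$ be either $l$ or $h$. Define the regrets
$$\mathcal R_u=\sum_tf_u^t(y_u^\circ-y_u^t),\qquad \mathcal R_{uv}=\sum_t(x_{uv}^ty_u^t+x_{vu}^ty_v^t)-T\min(\bar y_u,\bar y_v),$$
and let $\mathcal R=\sum_{u\in S}\mathcal R_u+\sum_{uv\in E(S)}w_{uv}\mathcal R_{uv}$. We bound $\mathcal R$ from both sides.

*Vertices.* As $P_u$ is non-decreasing and $(1/d_u)$-Lipschitz,
$$\int_{\Gamma^{t-1}}^{\Gamma^t}(y^t-P_u(a))\,da\ge\frac{d_u}2(\Delta y^t)^2.$$
Hence
$$\theta\mathcal R_u\le\int_0^{\Gamma^T}(y_u^\circ-P_u(a))\,da-\frac{d_u}2\sum_t(\Delta y^t)^2.$$
By the formula for $P_u$, the last integral is at most $\beta_u$, where $\beta_u=d_u$ if $y^\circ=l$ and $\beta_u=\lambda$ if $y^\circ=h$.

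*Edges.* Let $\phi(a)=\ln(1+e^a)$ and $D(a,b)=\phi(a)-\phi(b)-\sigma(b)(a-b)$. Since $\phi'=\sigma$ and $0\le\phi''\le1/4$, the standard inequalities for smooth convex functions give
$$2(\sigma(a)-\sigma(b))^2\le D(a,b)\le(a-b)^2/8.$$
Put $X^t=z_v^t-z_u^t$, $\;Z^t=Y_v^t-Y_u^t$ and $\eta^t=X^t-Z^t$, so that $\eta^0=0$. Since $(Z^T)_+\le\phi(Z^T)$,
$$\theta\mathcal R_{uv}=(Z^T)_+-\sum_tx_{uv}^t\Delta Z^t\le\ln2+\sum_t\bigl(D(Z^t,X^t)-D(Z^{t-1},X^t)\bigr).$$
Here $D(Z^t,X^t)\le(\eta^t)^2/8$, and
$$D(Z^{t-1},X^t)\ge2(\sigma(Z^{t-1})-x_{uv}^t)^2\ge(\Delta x_{uv}^t)^2-(\eta^{t-1})^2/8.$$
By (7), $(\eta^t)^2\le50\theta^2((s_u^t)^2+(s_v^t)^2)$. Thus
$$\theta\mathcal R_{uv}\le1-\sum_t(\Delta x_{uv}^t)^2+13\theta^2\sum_t\bigl((s_u^t)^2+(s_v^t)^2\bigr).$$

*The upper bound.* Summing these estimates and applying Lemma 9 gives
$$\mathcal R\le100\sum_{u\in S}\beta_u+100\,w(E(S))-50Q+0.13N\le100\sum_{u\in S}\beta_u+101\,w(E(S))+B.\tag{11}$$

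*The lower bound.* Expand $f_u^t$ in $\mathcal R$. On edges inside $S$, the products $x_{uv}^ty_u^t$ cancel, and $x_{uv}^ty_u^\circ+x_{vu}^ty_v^\circ\ge\min(y_u^\circ,y_v^\circ)$. So
$$\mathcal R\ge T\bigl(F_S(\bar y)-F_S(y^\circ)\bigr)+\sum_t\sum_{u\in S,\ v\in U\setminus S}w_{uv}x_{uv}^t(y_u^\circ-y_u^t).$$
If $y^\circ=h$, the double sum is at least $B$ by (5). If $y^\circ=l$, write
$$x_{uv}^t(l_u-y_u^t)=x_{vu}^t(y_u^t-l_u)-(y_u^t-l_u).$$
By (5), the double sum is then at least $B-T\sum_{u\in S}w(u,U\setminus S)(\bar y_u-l_u)$.

In both cases $B$ cancels against (11). This gives (4). Since $2w(E(S))\le\sum_{u\in S}d_u$, it also gives (3). ∎

## 5 Results for one threshold

Let $T=\lceil57600/\alpha\rceil$, and let $K$ be the least even integer with $2^K>2048n^2/\alpha$. Every vertex of $A$ starts with *score* $0$ and interval $[0,1]$. Vertices of $V_1$ have score $+\infty$, and vertices of $V_0$ have score $-\infty$.

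**Algorithm 2.** In each phase $k=0,\dots,K$:

1. Every class $U\subseteq A$ of vertices with equal score runs Algorithm 1 with its current intervals. Here $b_u$ is the weight of the edges from $u$ to vertices of higher score.
2. If $\bar y_u>1/2$, then $u$ increases its score by one and takes the interval $[0,2\bar y_u-1]$. Otherwise, it keeps its score and takes the interval $[2\bar y_u,1]$. It broadcasts which case occurred.

A vertex answers "high" if its final score exceeds $K/2$, and "low" otherwise.

The classes are disjoint, so a phase takes $9T+1$ rounds.

We measure progress by two non-negative costs on $[0,1]^V$:
$$C_L(y)=\sum_{u\in L}(\lambda-\rho^*(u))\,y_u+\sum_{u,v\in L}g^*(u\to v)(y_u-y_v)_+,$$
$$C_H(y)=\sum_{u\in H}(\rho^*(u)-\lambda)(1-y_u)+\sum_{u,v\in H}g^*(u\to v)(y_u-y_v)_+.$$
Every edge with one endpoint in $L$ points out of $L$, and no edge points out of $H$. Substituting $(y_u-y_v)_+=y_u-\min(y_u,y_v)$ therefore gives
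$$\begin{aligned}C_L(y)&=\sum_{u\in L}\bigl(\lambda-w(u,V\setminus L)\bigr)y_u-\sum_{uv\in E(L)}w_{uv}\min(y_u,y_v),\\ C_H(y)&=C_H(0)+\lambda\sum_{u\in H}y_u-\sum_{uv\in E(H)}w_{uv}\min(y_u,y_v).\end{aligned}\tag{12}$$

For $j\in\mathbb Z$, let $U^{k,j}$ be the possibly empty class with score $j$ at the start of phase $k$. Define $y^{k,j}\in[0,1]^V$ to be the output $\bar y$ on this class, $1$ on higher scores, and $0$ on lower scores. Define $l^{k,j}$ and $h^{k,j}$ in the same way from the endpoints of the intervals.

**Lemma 10.** *With $U=U^{k,j}$,*
$$C_L(y^{k,j})\le C_L(l^{k,j})+\frac{600\lambda}T|U\cap L|,\qquad C_H(y^{k,j})\le C_H(h^{k,j})+\frac{400}T\sum_{u\in U\cap H}\rho^*(u).$$

*Proof.* The three vectors agree outside $U$. We view (12) as a function of the coordinates in $U$.

Take $S=U\cap L$. The linear coefficient of $y_u$ in $C_L$, for $u\in S$, is at most $\lambda-b_u-w(u,U\setminus S)$. As $\bar y\ge l$,
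$$C_L(y^{k,j})-C_L(l^{k,j})\le F_S(\bar y)-F_S(l)-\sum_{u\in S}w(u,U\setminus S)(\bar y_u-l_u).$$
Apply (3), and note that $\sum_{u\in S}d_u\le3\lambda|S|$ by (1).

Now take $S=U\cap H$. The linear coefficient of $y_u$ in $C_H$ is at least $\lambda-b_u$. As $\bar y\le h$,
$$C_H(y^{k,j})-C_H(h^{k,j})\le F_S(\bar y)-F_S(h).$$
Apply (4), and note that both $\lambda|S|$ and $w(E(S))$ are at most $\sum_{u\in S}\rho^*(u)$. ∎

**Lemma 11.** *For $k\ge1$ and all $j\in\mathbb Z$,*
$$C_L(y^{k,j})\le2C_L(y^{k-1,j})+\tfrac1{36}C_L(y^{k-1,j-1}),$$
$$C_H(y^{k,j})\le2C_H(y^{k-1,j-1})+\tfrac1{36}C_H(y^{k-1,j}).$$

*Proof.* Step 2 of Algorithm 2 ensures that, coordinate by coordinate,
$$l^{k,j}=\min(2y^{k-1,j},1),\qquad h^{k,j}=\max(2y^{k-1,j-1}-1,0).$$
Both maps are non-decreasing and $2$-Lipschitz. The first fixes $0$ and the second fixes $1$. Comparing term by term in the definitions of the costs, we get
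$$C_L(l^{k,j})\le2C_L(y^{k-1,j}),\qquad C_H(h^{k,j})\le2C_H(y^{k-1,j-1}).$$

Every $u\in U=U^{k,j}$ satisfies $y_u^{k-1,j-1}>1/2$ and $y_u^{k-1,j}\le1/2$. On $L$ we have $\lambda-\rho^*\ge\alpha\lambda$, and on $H$ we have $\rho^*-\lambda\ge\alpha\rho^*/2$. Hence
$$\lambda|U\cap L|\le\frac2\alpha C_L(y^{k-1,j-1}),\qquad \sum_{u\in U\cap H}\rho^*(u)\le\frac4\alpha C_H(y^{k-1,j}).$$
Now apply Lemma 10 and $1600/(\alpha T)\le1/36$. ∎

*Proof of Theorem 4.* Let $M=1024n^2\lambda$. The cost $C_L$ is always at most $\lambda n$. The vector $y^{0,j}$ equals $1$ on $H\setminus A$, so by (2),
$$C_H(y^{0,j})\le2\sum_{u\in A}\deg(u)\le M.$$
Furthermore, $C_L(y^{0,j})=0$ for $j>0$, and $C_H(y^{0,j})=0$ for $j<0$. Induction with Lemma 11 now gives
$$C_L(y^{k,j})\le M\,3^k\,36^{-j},\qquad C_H(y^{k,j})\le M\,3^k\,36^{j-k}.$$

For $y=y^{K,K/2}$, both costs are at most $M2^{-K}<\alpha\lambda/2$. Thus $y_u<1/2$ on $L$ and $y_u>1/2$ on $H$. Finally, $y_u>1/2$ holds exactly when the final score of $u$ exceeds $K/2$. ∎

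## 6 Results for local density

We repeatedly halve a power of two $\delta$, and maintain the following.

**Invariant 1.** *Every vertex $u$ holds a number $a_u\in\delta\mathbb Z$ with $|\log\rho^*(u)-a_u|<\delta$. Its neighbours know $a_u$.*

Initially, $\delta$ is the least power of two above $2\log(2n)$, and $a_u$ is a multiple of $\delta$ nearest to $\log\deg(u)$. The invariant holds by (2), after $O(\log\log W)$ rounds spent broadcasting the integer $a_u/\delta$.

**Lemma 12.** *If $\delta>\varepsilon$, then Invariant 1 can be restored for $\delta/2$ in $O(\delta^{-1}\log(n/\varepsilon))$ one-bit broadcast rounds.*

*Proof.* For $i\in\mathbb Z$, let $\tau=\delta/4+i\delta/2$ and $\lambda=2^\tau$. Put
$$V_0=\{u:a_u<\tau-\delta\},\qquad A=\{u:|a_u-\tau|<\delta\},\qquad V_1=\{u:a_u>\tau+\delta\}.$$
These sets partition $V$. We have $\rho^*<\lambda$ on $V_0$, $\;\rho^*>\lambda$ on $V_1$, and $\rho^*<2^{2\delta}\lambda$ on $A$.

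We run a test in which $u\in A$ answers "low" if $\log\rho^*(u)\le\tau-\delta/4$, and "high" if $\log\rho^*(u)\ge\tau+\delta/4$.

*Case 1: $\delta\le4$.* Apply Theorem 4 with $\alpha=\delta/8$. This suffices because $2^{-\delta/4}\le1-\alpha$ and $2^{\delta/4}\ge1+\alpha$.

*Case 2: $\delta\ge8$.* We use peeling. In each round, every remaining vertex of $A$ adds up the weights of its edges to $V_1$ and to the remaining vertices of $A$. If the total is below $\lambda$, it answers "low" and announces that it leaves. After $\lfloor8\delta^{-1}\log n\rfloor+1$ rounds, the remaining vertices answer "high".

A vertex with $\rho^*\ge\lambda$ points only to such vertices in $g^*$. By induction, none of them ever leaves. Now let $S$ be the set of remaining vertices with $\rho^*\le2^{-\delta/4}\lambda$. By (1), their totals sum to at most $2^{1-\delta/4}\lambda|S|\le2^{-\delta/8}\lambda|S|$. So at most a $2^{-\delta/8}$ fraction of $S$ survives each round, and $S$ ends up empty.

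*Combining the tests.* Each vertex takes part in the tests for four consecutive values of $i$. Test $i$ uses the rounds congruent to $i$ modulo $4$. Neighbours know $a_u$, so they know which test each bit belongs to. Vertex $u$ then updates $a_u$ as follows.

- If it answered "high" at $\tau=a_u+\delta/4$, then $\log\rho^*(u)>a_u$, and it adds $\delta/2$.
- Otherwise, if it answered "low" at $\tau=a_u-\delta/4$, then $\log\rho^*(u)<a_u$, and it subtracts $\delta/2$.
- Otherwise $|\log\rho^*(u)-a_u|<\delta/2$, and it keeps $a_u$.

Two more bits announce the choice. Additive constants in the round count are absorbed because $\delta=O(\log n)$. ∎

*Proof of Theorem 5.* Apply Lemma 12 until $\delta\le\varepsilon$, and output $\hat\rho_u=2^{a_u}$. This is accurate enough since $2^\varepsilon\le1+\varepsilon$. The round bounds form a geometric series with sum $O(\varepsilon^{-1}\log(n/\varepsilon))$. ∎

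*Proof of Proposition 6.* Let $k=\lfloor1/(9\varepsilon)\rfloor$. For every $\gamma$ there is a cubic graph with girth at least $\gamma$ and $2^{O(\gamma)}$ vertices [10]. Take one with at most $n/(2k)$ vertices and $\gamma=\Omega(\log(\varepsilon n))$, and replace each edge by a path of $k$ edges. The result has density $3k/(3k-1)>(1+\varepsilon)^2$, so some vertex $v$ has $\rho^*(v)>(1+\varepsilon)^2$. Pad the graph to $n$ vertices with isolated ones.

For $R\le k\gamma/2-2$, keep only the edges with an endpoint within distance $R$ of $v$. This leaves a forest, in which $\rho^*(v)<1$. In $R$ rounds, $v$ cannot distinguish the two graphs. Yet it must output more than $1+\varepsilon$ in the first and less than $1+\varepsilon$ in the second. It cannot do both with probability $2/3$. ∎

## 7 Results for orientations

Assume $\varepsilon\le1/100$, and run Theorem 5. We construct an orientation with error $1+O(\varepsilon)$. Rescaling $\varepsilon$ then proves Theorem 7.

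### 7.1 An error bound

Call an arc $(u,v)$ *admissible* if $\hat\rho_u\le(1+\varepsilon)^2\hat\rho_v$. Every arc used by $g^*$ is admissible. Put $\omega_{uv}=w_{uv}/\min(\hat\rho_u,\hat\rho_v)$. For an admissible arc,
$$(1+\varepsilon)^{-1}\le\omega_{uv}\,\rho^*(u)/w_{uv}\le(1+\varepsilon)^3.\tag{13}$$

In this section, vectors $x$ are indexed by admissible arcs and are read as $0$ on other arcs. Inner products and norms, on arcs and on edges, are weighted by $\omega$. Define
$$\ell_u(x)=\sum_v\omega_{uv}x_{uv},\qquad r(x)_{uv}=x_{uv}+x_{vu}-1,$$
$$\mathcal K=\{x:0\le x\le1,\ |\ell_u(x)-1|\le5\varepsilon\text{ for all }u\},\qquad \mathcal Z=\{x\in\mathcal K:r(x)=0\}.$$
By (13), the vector $x^*_{uv}=g^*(u\to v)/w_{uv}$ lies in $\mathcal Z$ and satisfies $|\ell_u(x^*)-1|\le4\varepsilon$. In particular, the arcs have total $\omega$-weight at most $2\sum_u\ell_u(x^*)\le3n$.

**Lemma 13.** *Every $x\in\mathcal K$ satisfies $\operatorname{dist}(x,\mathcal Z)\le5\|r(x)\|/\varepsilon$.*

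*Proof.* Let $x'$ be the point of $\mathcal Z$ nearest to $x$, and let $e=x-x'$. The constraints $x\le1$ are redundant in $\mathcal Z$. The optimality conditions therefore give
$$e_{uv}=p_{uv}+\nu_u-\zeta_{uv}$$
on admissible arcs, where $p_{uv}=p_{vu}$, $\;\zeta\ge0$ and $\zeta_{uv}x'_{uv}=0$. Moreover, $\nu_u>0$ only if $\ell_u(x')=1+5\varepsilon$, and $\nu_u<0$ only if $\ell_u(x')=1-5\varepsilon$. Since $x\in\mathcal K$, it follows that $\|e\|^2\le\langle p,r(x)\rangle$. So it suffices to show that $\|p\|\le5\|e\|/\varepsilon$.

Write $|\nu|^2=\sum_u\nu_u^2$ and $\psi(a)=a|a|$. The slack of $x^*$ gives
$$\varepsilon|\nu|^2\le\sum_u\psi(\nu_u)\bigl(\ell_u(x')-\ell_u(x^*)\bigr)=\sum_{uv\in E}\omega_{uv}(x'_{uv}-x^*_{uv})\bigl(\psi(\nu_u)-\psi(\nu_v)\bigr).$$
Consider a positive term, and name the endpoints so that $x'_{uv}>x^*_{uv}$. Then both arcs are admissible and $\zeta_{uv}=0$. Hence $0<\nu_u-\nu_v\le|e_{uv}|+|e_{vu}|$. Also $x'_{uv}-x^*_{uv}\le\min(x'_{uv},x^*_{vu})$. The term is thus at most
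$$\omega_{uv}\bigl(|e_{uv}|+|e_{vu}|\bigr)\bigl(x'_{uv}|\nu_u|+x^*_{vu}|\nu_v|\bigr).$$
Since $\ell_u\le1.05$ on $\mathcal K$, Cauchy–Schwarz yields $\varepsilon|\nu|^2\le2\sqrt{2.1}\,\|e\|\,|\nu|$. So $|\nu|\le3\|e\|/\varepsilon$.

Every edge has an arc with $x'_{uv}\ge1/2$, and on that arc $p_{uv}=e_{uv}-\nu_u$. Therefore $\|p\|\le\|e\|+\sqrt{2.1}\,|\nu|\le5\|e\|/\varepsilon$. ∎

### 7.2 The algorithm and its correctness

Let $T=\lceil54/\varepsilon\rceil$ and $\tau=\varepsilon/(12n\sqrt T)$. Define $\operatorname{fl}(a)=0$ if $|a|\le\tau$. Otherwise, $\operatorname{fl}(a)$ keeps the sign, the exponent and the four leading binary digits of $a$. Thus $|\operatorname{fl}(a)-a|\le|a|/8+\tau$. For $|a|\le5$, the value $\operatorname{fl}(a)$ takes $O(\log\log(n/\varepsilon))$ bits.

The algorithm runs in epochs. An epoch starts from a vector $x^0$ whose entries are known to both endpoints. The first epoch starts from $0$.

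**Algorithm 3 (one epoch).** Put $\hat x^0=x^0$ and $\xi^0=\xi^{-1}=0$. For $t=1,\dots,T$:

1. Set $p^t=\frac15\bigl(\sum_{i=1}^{t-1}r(\hat x^i)+r(\hat x^{t-1})\bigr)$.
2. Let $x^t$ be the projection of $x^{t-1}-p^t/5$ onto $\mathcal K$, where each arc takes the value of $p^t$ on its edge.
3. Set $m^t=x^t-\hat x^{t-1}-\xi^{t-1}$. Each $u$ sends $\operatorname{fl}(m^t_{uv})$ to $v$.
4. Set $\hat x^t=\hat x^{t-1}+\operatorname{fl}(m^t)$ and $\xi^t=\operatorname{fl}(m^t)-m^t$.

The next epoch starts from $\frac1T\sum_{t=1}^T\hat x^t$.

The set $\mathcal K$ is a product over the vertices, so each vertex performs step 2 on its own arcs. One iteration therefore takes one round. The definitions give
$$\xi^t=\sum_{i=1}^t(\hat x^i-x^i),\qquad m^t=\Delta x^t-2\xi^{t-1}+\xi^{t-2}.\tag{14}$$
Suppose that the entries of $x^0$ lie in $[-1,2]$. By induction, every entry satisfies $|m^t|\le5$ and $|\xi^t|\le1$. The next starting vector then also has entries in $[-1,2]$. So all messages have the claimed size.

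**Lemma 14.** *Let $\kappa=\tau\sqrt{3nT}$. If an epoch starts at distance $D$ from $\mathcal Z$, then the next one starts at distance at most $D/2+\kappa$.*

*Proof.* Let $\Lambda^2=\sum_t\|\Delta x^t\|^2$. By (14) and the error bound for $\operatorname{fl}$,
$$\Bigl(\sum_t\|\xi^t\|^2\Bigr)^{1/2}\le\frac{\Lambda+8\kappa}5,\qquad \Bigl(\sum_t\|m^t\|^2\Bigr)^{1/2}\le\frac{8\Lambda+24\kappa}5.$$
Put $R^t=\frac15\sum_{i=1}^tr(x^i)$. Then $(p^t-R^t)_{uv}=-(m^t_{uv}+m^t_{vu})/5$.

Let $x'\in\mathcal Z$ be nearest to $x^0$. Since $r(x')=0$, the projection in step 2 satisfies
$$2\langle p^t,\Delta R^t\rangle\le\|x^{t-1}-x'\|^2-\|x^t-x'\|^2-\|\Delta x^t\|^2.$$
On the other hand,
$$2\langle p^t,\Delta R^t\rangle\ge\|R^t\|^2-\|R^{t-1}\|^2-\|p^t-R^t\|^2.$$
Summing over $t$ gives
$$\|R^T\|^2+\Lambda^2\le D^2+\tfrac2{25}\sum_t\|m^t\|^2\le D^2+\tfrac12\Lambda^2+4\kappa^2.$$
With $D'=D+2\kappa$, we obtain $\|R^T\|\le D'$ and $\Lambda\le\sqrt2D'$. Hence $\|\xi^T\|\le2D'$.

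The average $\bar x$ of $x^1,\dots,x^T$ lies in $\mathcal K$ and has $r(\bar x)=5R^T/T$. The next starting vector is $\bar x+\xi^T/T$. By Lemma 13, its distance from $\mathcal Z$ is at most $(25/\varepsilon+2)D'/T\le D'/2$. ∎

*Proof of Theorem 7.* The initial distance is at most $\sqrt{3n}$, and $2\kappa=\varepsilon/(2\sqrt{3n})$. By Lemma 14, after $O(\log(n/\varepsilon))$ epochs the starting vector $x$ satisfies $\|x-x'\|\le\varepsilon/\sqrt{3n}$ for some $x'\in\mathcal Z$.

If both arcs of an edge $uv$ are admissible, let $o_{uv}$ be the point of $[0,1]$ nearest to $(1+x_{uv}-x_{vu})/2$. Otherwise, put $o=1$ on the admissible arc and $o=0$ on the other. Then $g(u\to v)=w_{uv}o_{uv}$ is a fractional orientation, known to both endpoints of each edge.

We have $|o_{uv}-x'_{uv}|\le|x_{uv}-x'_{uv}|+|x_{vu}-x'_{vu}|$. By Cauchy–Schwarz,
$$|\ell_u(o)-\ell_u(x')|\le\sqrt{3n}\,\|x-x'\|\le\varepsilon.$$
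So $|\ell_u(o)-1|\le6\varepsilon$, and (13) gives
$$(1-6\varepsilon)(1+\varepsilon)^{-3}\le g(u)/\rho^*(u)\le(1+6\varepsilon)(1+\varepsilon)$$
for every vertex $u$. The epochs take $O(\varepsilon^{-1}\log(n/\varepsilon))$ rounds in total. ∎

## References

1. D. Applegate, O. Hinder, H. Lu, M. Lubin. Faster first-order primal-dual methods for linear programming using restarts and sharpness. *Math. Program.*, 2023.
2. B. Bahmani, R. Kumar, S. Vassilvitskii. Densest subgraph in streaming and MapReduce. *PVLDB*, 2012.
3. L. Barenboim, M. Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. *Distributed Comput.*, 2010.
4. R. W. Brockett, D. Liberzon. Quantized feedback stabilization of linear systems. *IEEE Trans. Automat. Control*, 2000.
5. A. Chambolle, J. Darbon. On total variation minimization and surface evolution using parametric maximum flows. *Int. J. Comput. Vis.*, 2009.
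6. A. Chambolle, T. Pock. A first-order primal-dual algorithm for convex problems with applications to imaging. *J. Math. Imaging Vis.*, 2011.
7. T.-H. H. Chan, M. Sozio, B. Sun. Distributed approximate k-core decomposition and min-max edge orientation: breaking the diameter barrier. *J. Parallel Distrib. Comput.*, 2021.
8. A. B. Christiansen, I. van der Hoog, E. Rotenberg. Local density and its distributed approximation. *STACS*, 2025. arXiv:2411.12694.
9. M. Danisch, T.-H. H. Chan, M. Sozio. Large scale density-friendly graph decomposition via convex programming. *WWW*, 2017.
10. P. Erdős, H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Univ. Halle*, 1963.
11. A. J. Hoffman. On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards*, 1952.
12. J. Li, D. Nanongkai, D. Panigrahi, T. Saranurak. Near-linear time approximations for cut problems via fair cuts. *SODA*, 2023.
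13. P. M. Long, R. A. Servedio. Martingale boosting. *COLT*, 2005.
14. S. Magnússon, H. Shokri-Ghadikolaei, N. Li. On maintaining linear convergence of distributed learning and optimization under limited communication. arXiv:1902.11163.
15. N. Michelusi, G. Scutari, C.-S. Lee. Finite-bit quantization for distributed algorithms with linear convergence. arXiv:2107.11304.
16. T. D. Nguyen, A. Ene. Multiplicative weights update, area convexity and random coordinate descent for densest subgraph problems. *ICML*, 2024.
17. A. Rakhlin, K. Sridharan. Optimization, learning, and games with predictable sequences. *NIPS*, 2013.
18. F. Seide, H. Fu, J. Droppo, G. Li, D. Yu. 1-bit stochastic gradient descent and its application to data-parallel distributed training of speech DNNs. *Interspeech*, 2014.
19. H.-H. Su, H. T. Vu. Distributed dense subgraph detection and low outdegree orientation. *DISC*, 2020. arXiv:1907.12443.
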